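# Limit Laws and Sharp Growth Thresholds for Penalized Partial Likelihood in Cox Models with Gaussian Random Effects

Claude

*Autonomous unpublished manuscript*

## Abstract

Cox models with Gaussian random effects are routinely fitted by penalized partial likelihood (PPL), but support for the method has come from simulation rather than large sample theory. We provide such a theory for $m$ independent clusters of size $n$, when both diverge and $m$ is at most polynomial in $n$. We allow random slopes, an unspecified baseline hazard and an estimated covariance matrix. The estimator of the within-cluster effects is asymptotically normal and semiparametrically efficient when $m=o(n)$. If the random effects design is saturated, as in the shared frailty and treatment-by-centre models, the leading bias cancels and the same conclusion holds when $m=o(n^3)$. We compute the biases and give examples in which these thresholds are attained. We also find the limit laws of the cluster-level effects, the baseline hazard and the prediction gap.

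## 1 Introduction

The Cox model with Gaussian random effects is a standard tool for clustered survival data, such as those from multicentre trials and disease registries. Its marginal likelihood involves both an intractable integral and an unknown baseline hazard. Penalized partial likelihood avoids both by maximizing the partial likelihood, less a quadratic penalty, jointly over the fixed and random effects (McGilchrist and Aisbett, 1991; Ripatti and Palmgren, 2000). It underlies the `coxme` software and is closely related to hierarchical likelihood (Ha et al., 2001). Yet, to our knowledge, neither consistency nor a limit distribution has been established for it.

Existing asymptotic results for frailty models concern other estimators and clusters of bounded size. Murphy (1995) and Parner (1998) treated the nonparametric maximum likelihood estimator under gamma frailties. Zeng and Lin (2007) and Gamst et al. (2009) covered Gaussian random effects, and Zucker et al. (2008) studied a pseudo-likelihood estimator; see Gorfine and Zucker (2023) for a review. With a gamma frailty, a suitable penalized likelihood reproduces maximum likelihood exactly (Therneau et al., 2003). With Gaussian effects it does not, and its behaviour has been examined numerically (Gamst et al., 2009; Jeon et al., 2012).

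The closest work is on penalized quasi-likelihood in generalized linear mixed models. Bellamy et al. (2005) found a bias of order $1/n$ for cluster-level effects. Ning et al. (2024) derived limit laws when every fixed effect has a matching random effect, including a normal scale-mixture law for the prediction gap. We use two of their techniques: removing the directions in which the likelihood is flat by an exact cancellation, and controlling the random effects in the maximum norm. Our setting also has an infinite-dimensional nuisance parameter, risk sets that couple all clusters, and covariates with no matching random effect. In parametric panel models, Arellano and Bonhomme (2009) showed that integrating against a correct random effects distribution removes the first-order bias. PPL maximizes instead of integrating, so it need not have this property. We identify a class of designs in which it does.

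Write $N=mn$. We show that the within-cluster effects have a Gaussian error of order $N^{-1/2}$ with the smallest possible variance, and an explicit bias of order $1/n$. The bias drops to order $1/n^2$ when the random effects design is saturated and the covariance matrix is estimated in the usual way. The usual Wald intervals are therefore valid for $m=o(n)$ in general, and for $m=o(n^3)$ in saturated designs. Cluster-level effects converge at the slower rate $m^{1/2}$ and require $m=o(n^2)$.

Section 2 describes the model and the estimator. Sections 3 and 4 give the results at the within-cluster and cluster levels. Section 5 contains counterexamples, and Section 6 a discussion. All proofs are in the supplementary material that follows.

## 2 Cox Models with Random Effects

Subject $j=1,\dots,n$ of cluster $i=1,\dots,m$ has covariates $x_{ij}\in\mathbb R^p$ and $z_{ij}\in\mathbb R^q$, and a censoring time $C_{ij}\in[0,\tau]$. Cluster $i$ has a random effect $b_i\sim\mathcal N(0,G)$ and characteristics $\omega_i$, which include a $q\times r$ covariate matrix $W_i$. Given all of these, the failure times are independent with cumulative hazards $e^{\eta_{ij}}\Lambda_0(t)$, where
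$$\eta_{ij}=x_{ij}^\top\beta_0+z_{ij}^\top(W_i\gamma_0+b_i).$$
The first component of $z_{ij}$ is one. The vector $\gamma_0$ holds the effects of cluster-level covariates and the means of the random slopes, while the overall intercept is absorbed in $\Lambda_0$. Put $V_i=[e_1,W_i]$, where $e_1$ is the first coordinate vector.

We observe the censored time $T_{ij}$ and the failure indicator $\delta_{ij}$. Let $Y_{ij}(t)=1(T_{ij}\ge t)$, $D_{ij}(t)=\delta_{ij}1(T_{ij}\le t)$ and $dM_{ij}=dD_{ij}-Y_{ij}e^{\eta_{ij}}d\Lambda_0$. For $a=(a_1,\dots,a_m)$, the log partial likelihood is
$$\ell(\beta,a)=\sum_{i,j}\delta_{ij}\Big\{x_{ij}^\top\beta+z_{ij}^\top a_i-\log\sum_{k,l}Y_{kl}(T_{ij})e^{x_{kl}^\top\beta+z_{kl}^\top a_k}\Big\}.$$
Given a working covariance matrix $\hat G$, the PPL estimator $(\hat\beta,\hat\gamma,\hat b)$ maximizes
$$Q(\beta,\gamma,b)=\ell\{\beta,(W_i\gamma+b_i)_{i\le m}\}-\tfrac12\sum_i b_i^\top\hat G^{-1}b_i .$$
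The Breslow estimator at the fitted values is denoted by $\hat\Lambda$.

We call the design *saturated* if $z_{ij}$ takes exactly $q$ values. Examples are the shared frailty model, where $z_{ij}=1$, and the multicentre trial model with random centre effects and random effects of a categorical treatment.

## 3 Within-Cluster Effects

The following conditions are used throughout.

**(C1)** The clusters are independent and identically distributed (i.i.d.), and $b_i$ is independent of $\omega_i$. Given $(\omega_i,b_i)$, the triples $(x_{ij},z_{ij},C_{ij})$ are i.i.d. with a law depending only on $\omega_i$. The function $\Lambda_0$ is continuous and strictly increasing on $[0,\tau]$. These laws and the parameters do not depend on $(m,n)$.

**(C2)** The variables $x_{ij}$, $z_{ij}$ and $W_i$ are bounded, and $E(V_i^\top V_i)$ is nonsingular. For some $c_0>0$,
$$E\{1(C_{ij}=\tau)(x_{ij}^\top,z_{ij}^\top)^\top(x_{ij}^\top,z_{ij}^\top)\mid\omega_i\}\succeq c_0I .$$

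**(C3)** $m,n\to\infty$ with $m\le n^\kappa$, for an arbitrary constant $\kappa$.

**(C4)** The matrix $\hat G$, which may depend on the data, lies in $\mathcal K=\{A:c_1I\preceq A\preceq c_1^{-1}I\}$. The true $G$ is interior to $\mathcal K$.

Condition (C1) lets the covariate and censoring distributions vary between clusters. It also allows random unequal cluster sizes, because a subject with $C_{ij}=0$ is never at risk. The random effects are not assumed bounded.

Define the measure $\nu_i$ and the matrix $H_i$ by
$$\int f\,d\nu_i=E\{\delta_{i1}f(x_{i1},z_{i1},T_{i1})\mid\omega_i,b_i\},\qquad H_i=\int zz^\top d\nu_i .$$
Let $\tilde x=x-\rho_iz-h(t)$, where the $p\times q$ matrix $\rho_i=\rho(\omega_i,b_i)$ and the function $h$ minimize $E\int|\tilde x|^2d\nu_i$, subject to $\int h\,d\Lambda_0=0$. Lemma 1 shows that the minimum is attained and that
$$\mathcal I=E\int\tilde x\tilde x^\top d\nu_i$$
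is positive definite. Further, put
$$k_i=\tfrac12H_i^{-1}\int z\,(z^\top H_i^{-1}z)\,d\nu_i,\qquad \Sigma=\{E(V_i^\top G^{-1}V_i)\}^{-1},\qquad g=\Sigma\,E(V_i^\top G^{-1}k_i).$$
The three sources of bias are
$$B_0(\hat G)=E\{\rho_i(A^{-1}-G^{-1})b_i\}\big|_{A=\hat G},\qquad B_1=\tfrac12E\int\tilde x\,(z^\top H_i^{-1}z)\,d\nu_i,\qquad B_2=E\{\rho_iG^{-1}(k_i-V_ig)\}.$$

### 3.1 Main Result

**Theorem 1.** *Assume (C1)–(C4). With probability tending to one, $Q$ has a unique maximizer. Moreover,*
$$Z_N=N^{-1/2}\sum_{i,j}\int\tilde x_{ij}\,dM_{ij}\xrightarrow{D}\mathcal N(0,\mathcal I),$$
*and the following hold.*

*(a) For any design,*
$$\mathcal I(\hat\beta-\beta_0)=\frac{Z_N}{N^{1/2}}+\frac{B_0(\hat G)+B_1}{n}+o_p(N^{-1/2}+n^{-1}).$$

*(b) For a saturated design, $B_1=0$ and*
$$\mathcal I(\hat\beta-\beta_0)=\frac{Z_N}{N^{1/2}}+\frac{B_0(\hat G)}{n}+\frac{B_2}{n^2}+o_p\big(N^{-1/2}+n^{-1}\|\hat G-G\|+n^{-2}\big).$$

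*(c) $N$ times the $\beta$-block of $(-\nabla^2Q)^{-1}$, evaluated at the maximizer, converges in probability to $\mathcal I^{-1}$.*

The term $B_0$ is the cost of using the wrong penalty, and $B_1$ is the cost of maximizing over the random effects instead of integrating. The latter vanishes in a saturated design because $\tilde x$ is orthogonal to $z$ within each cluster, and every function of $z$ is then linear.

For a shared frailty without cluster-level covariates, $H_i$ is the failure probability in cluster $i$, and $B_2=\operatorname{Cov}(\rho_i,1/H_i)/(2G)$. The proof of (a) also covers the unpenalized model with a separate parameter $a_i$ for each cluster, on setting $\hat G^{-1}=0$.

### 3.2 Estimators of the Covariance Matrix

For a working matrix $A\in\mathcal K$, let $\mathcal C(A)=(-\nabla_b^2Q)^{-1}$ at the maximizer, with diagonal blocks $\mathcal C_i$. The Laplace criterion of Ripatti and Palmgren (2000), and their fixed-point update, are
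$$\mathcal L(A)=\max Q-\frac m2\log\det A+\frac12\log\det\mathcal C(A),\qquad \Phi(A)=\frac1m\sum_i(\hat b_i\hat b_i^\top+\mathcal C_i).$$

**Theorem 2.** *Assume (C1)–(C4). With probability tending to one, $\Phi$ has a fixed point in $\mathcal K$. If $\hat G$ is such a fixed point, or maximizes $\mathcal L$ over $\mathcal K$, then*
$$\hat G-G=O_p(m^{-1/2}+n^{-1}).\tag{1}$$

Under (1), $n^{-1}\|\hat G-G\|=o_p(N^{-1/2})+O_p(n^{-2})$. Theorem 1 therefore gives the following.

**Corollary 1.** *Assume (C1)–(C4) and (1). Suppose that $m/n\to0$, or that the design is saturated and $m/n^3\to0$. Then $N^{1/2}(\hat\beta-\beta_0)\xrightarrow{D}\mathcal N(0,\mathcal I^{-1})$, and Wald intervals based on $(-\nabla^2Q)^{-1}$ have asymptotically correct coverage.*

### 3.3 Efficiency

The variance $\mathcal I^{-1}$ cannot be improved, even if $G$ and $\gamma_0$ are known.

**Theorem 3.** *Assume (C1)–(C3). Let $P_u$ be the law of the data, with the random effects integrated out, when $\beta=\beta_0+N^{-1/2}u$ and $d\Lambda=\exp(-N^{-1/2}u^\top h)\,d\Lambda_0$. Then, under $P_0$,*
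$$\log(dP_u/dP_0)=u^\top Z_N-\tfrac12u^\top\mathcal Iu+o_p(1).$$

By the convolution theorem (van der Vaart, 1998, Chapter 8), the limit law of any regular estimator of $\beta$ is $\mathcal N(0,\mathcal I^{-1})$ convolved with another law. Thus, in the setting of Corollary 1, exact maximum likelihood offers no first-order gain over PPL.

## 4 Cluster-Level Quantities

### 4.1 Fixed Effects and Baseline Hazard

Let $\hat\xi$ be the vector formed from $\log\{\hat\Lambda(\tau)/\Lambda_0(\tau)\}$ and $\hat\gamma-\gamma_0$.

**Theorem 4.** *Assume (C1)–(C4) and $\hat G\to G$ in probability. Then $U_m=m^{-1/2}\Sigma\sum_iV_i^\top G^{-1}b_i\xrightarrow{D}\mathcal N(0,\Sigma)$, and*
$$\hat\xi=m^{-1/2}U_m+o_p(m^{-1/2})+O_p(n^{-1}),\qquad \sup_{t\le\tau}\Big|\frac{\hat\Lambda(t)}{\hat\Lambda(\tau)}-\frac{\Lambda_0(t)}{\Lambda_0(\tau)}\Big|=O_p(N^{-1/2}+n^{-1}).$$
*In a saturated design, $\hat\xi=m^{-1/2}U_m+g/n+o_p(m^{-1/2}+n^{-1})$.*

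Hence $m^{1/2}\hat\xi\xrightarrow{D}\mathcal N(0,\Sigma)$ when $m/n^2\to0$. In that case $m^{1/2}(\hat\Lambda-\Lambda_0)$ converges uniformly in law to a single normal variable times $\Lambda_0$. The shape of the baseline hazard is estimated more accurately than its level.

### 4.2 Prediction Gap

Let $\hat H_1=n^{-1}\sum_jz_{1j}z_{1j}^\top e^{\hat\eta_{1j}}\hat\Lambda(T_{1j})$ and $\hat\Sigma=(m^{-1}\sum_iV_i^\top\hat G^{-1}V_i)^{-1}$, where $\hat\eta_{1j}$ is the fitted predictor.

**Theorem 5.** *Assume (C1)–(C4) and $\hat G\to G$ in probability. If $m/(m+n)\to\pi\in[0,1]$, then $(n^{-1}+m^{-1})^{-1/2}(\hat b_1-b_1)$ converges in law to the mixture, over $(\omega_1,b_1)$, of*
$$\mathcal N\{0,\ \pi H_1^{-1}+(1-\pi)V_1\Sigma V_1^\top\}.$$
*Whether or not $m/(m+n)$ converges,*
$$(n^{-1}\hat H_1^{-1}+m^{-1}V_1\hat\Sigma V_1^\top)^{-1/2}(\hat b_1-b_1)\xrightarrow{D}\mathcal N(0,I).$$

The mixture is the analogue of the law found by Ning et al. (2024) for generalized linear mixed models. The second statement gives valid prediction intervals under every growth rate allowed by (C3).

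## 5 Counterexamples

We now show that the bias constants can be nonzero. Take $\tau=1$, $C_{ij}=1$ and $\Lambda_0(t)=\lambda t$, with no cluster characteristics unless stated.

**Proposition 1.**

*(a) Let $z=1$, let $x$ be a bounded nondegenerate scalar, and let $\beta_0>0$. For all small $\lambda$, $B_2>0$ and $E(\rho_ib_i)<0$.*

*(b) Let $z=(1,w)^\top$ and $x=w^2$, with $w$ uniform on $\{-1,0,1\}$. For all small $\lambda$, $B_1>0$.*

*(c) Add to the model in (a) a nondegenerate binary cluster-level covariate, independent of $x$, with $\gamma_0\ne0$. Then the second component of $g$ is nonzero.*

Theorems 1 and 4 then show that, under (C3), a centred normal limit holds exactly in the following cases.

| Estimator | Example | Working matrix | Centred limit if and only if |
|---|---|---|---|
| $N^{1/2}(\hat\beta-\beta_0)$ | (a) | $\hat G=G$ | $m/n^3\to0$ |
| $N^{1/2}(\hat\beta-\beta_0)$ | (a) | fixed $\hat G\ne G$, or no penalty | $m/n\to0$ |
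| $N^{1/2}(\hat\beta-\beta_0)$ | (b) | any consistent $\hat G$ | $m/n\to0$ |
| $m^{1/2}(\hat\gamma-\gamma_0)$ | (c) | any consistent $\hat G$ | $m/n^2\to0$ |

## 6 Discussion

Our results justify PPL for clustered survival data and determine how large the clusters must be. In a saturated design, within-cluster inference only requires $n$ to be large compared with $m^{1/3}$. This depends on estimating the covariance matrix well: an arbitrary penalty, or none, generally brings back the requirement $m=o(n)$.

Some questions remain. We have not treated bounded cluster sizes, time-dependent covariates, crossed random effects, or the sparse Hessian approximations used in software. The threshold $m=o(n^3)$ is shown to be necessary for $\hat G=G$. For an estimated $\hat G$, the exact constant at order $n^{-2}$ also involves the bias of $\hat G$ through $B_0$, and we have not computed it.

# Supplementary Material

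We write $\lesssim$ for inequality up to a constant depending only on the model. The symbol $K_i$ denotes $c\exp(c|b_i|)$, where the constant $c$ may increase from one occurrence to the next. Time integrals are over $(0,\tau]$. The $M_{ij}$ are orthogonal martingales for the filtration in which all covariates, censoring times and random effects are known at time zero. We use the standard martingale calculus of Andersen et al. (1993, Chapter II).

For a variable $X$ belonging to one cluster, $X=O_L(a_n)$ means that $\|X\|_{L^k}=O(a_n)$ for every $k$. We use the following facts without comment.

- $K_i=O_L(1)$. Orders multiply, by Hölder's inequality, and are preserved by conditional expectation.
- If $X_i=O_L(a_n)$, then $m^{-1}\sum_i|X_i|=O_p(a_n)$. By (C3), $\max_i|X_i|=O_p(n^\epsilon a_n)$ for every $\epsilon>0$.
- Call an event *negligible* if its probability is $O(n^{-k})$ for every $k$. If $X=O_L(n^{-a})$ with $a>0$, then $\{|X|>c\}$ is negligible for every $c>0$. An expansion between variables of polynomial $O_L$ order need only be checked outside a negligible event.

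Finally, $E_{ij}=e^{\eta_{ij}}\Lambda_0(T_{ij})$ is bounded by a standard exponential variable. By Rosenthal's inequality given $(\omega_i,b_i)$, an average of $n$ conditionally i.i.d. terms bounded by $K_i(1+E_{ij})$ is within $O_L(n^{-1/2})$ of its conditional mean.

## S1 Results for a Single Cluster

We drop the index $i$. Note that $\int f\,d\nu=E(\int fYe^\eta d\Lambda_0\mid\omega,b)$. Define
$$\rho[f]=\Big(\int fz^\top d\nu\Big)H^{-1},\qquad \Pi f=f-\rho[f]z .$$

**Lemma 1.** *We have $H\succeq K^{-1}I$. The minimizer $(\rho,h)$ exists, $\rho=\rho[x-h]$ satisfies $|\rho|\le K$, $h$ has bounded variation, and $\mathcal I$ is positive definite. Moreover,*
$$\int\tilde xz^\top d\nu=0,\qquad E\{\tilde x(t)Y(t)e^\eta\}=0\quad(0<t\le\tau).\tag{S1}$$

*Proof.* A subject with $C=\tau$ fails with conditional probability at least $K^{-1}$. The bound on $H$ follows from (C2).

Let $u\in\mathbb R^p$ and $\varphi\in L^2(\Lambda_0)$, with $\int\varphi\,d\Lambda_0=0$. In $E\int\{\Pi(u^\top x-\varphi)\}^2Ye^\eta d\Lambda_0$, keep only the event $\{|b|\le1,T=\tau\}$. There $Y\equiv1$, so the cross term with $\varphi$ integrates to zero. By (C2),
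$$E\int\{\Pi(u^\top x-\varphi)\}^2d\nu\gtrsim|u|^2+\int\varphi^2d\Lambda_0 .\tag{S2}$$
The reverse inequality holds since $Ee^\eta<\infty$. Hence the minimizer exists and $\mathcal I$ is positive definite. The Cauchy–Schwarz inequality gives $|\rho|\le K$.

As $\Pi$ annihilates constants, the normal equations hold against every $\varphi\in L^2(\Lambda_0)$. So we may take
$$h(t)=E\{(x-\rho z)Y(t)e^\eta\}/E\{Y(t)e^\eta\}.$$
This function has bounded variation and gives (S1). ∎

Let $\mathcal D$ be the $\sigma$-field generated by $\omega$ and the cluster's data. Given $\mathcal D$, the density of $b$ is proportional to $e^\psi$, where
$$\psi(v)=\sum_j\Big[\delta_jz_j^\top v-\Lambda_0(T_j)e^{x_j^\top\beta_0+z_j^\top(W\gamma_0+v)}\Big]-\tfrac12v^\top G^{-1}v .$$
Let $b^\circ$ maximize $\psi$. Put $\Delta=b-b^\circ$ and $\eta_j^\circ=\eta_j-z_j^\top\Delta$, and define
$$\int f\,d\nu^\circ=n^{-1}\sum_j\int f(x_j,z_j,t)Y_je^{\eta_j^\circ}d\Lambda_0,\qquad H^\circ=\int zz^\top d\nu^\circ .$$
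The objects $b^\circ$, $\eta_j^\circ$ and $\nu^\circ$ are $\mathcal D$-measurable. The score
$$s=\nabla\psi(b)=\sum_j\int z_j\,dM_j-G^{-1}b$$
is $O_L(n^{1/2})$. Since $\int\nabla e^\psi=0$, and since $\nabla\psi(b^\circ)=0$, we have the two exact identities
$$E(s\mid\mathcal D)=0,\qquad n\int z(e^{z^\top\Delta}-1)\,d\nu^\circ=-s-G^{-1}\Delta .\tag{S3}$$

**Lemma 2.**

*(a) $\Delta=-(nH)^{-1}s+O_L(n^{-1})=O_L(n^{-1/2})$, and $E(\Delta\mid\mathcal D)=O_L(n^{-1})$.*

*(b) If $f$ is a function of $(\omega,b,x,z,t)$ with $|f|\le K$, then $\int f\,d\nu^\circ=\int f\,d\nu+O_L(n^{-1/2})$.*

*(c) Let $A^\circ$ be $\mathcal D$-measurable and equal to $A(\omega,b)+O_L(n^{-1/2})$, where $|A|\le K$. Then $E\{A^\circ(b^\circ-b)\}=n^{-1}E(Ak)+O(n^{-3/2})$.*

*Proof.* We have $n^{-1}\sum_jE_jz_jz_j^\top=H+O_L(n^{-1/2})$. Outside a negligible event, it follows that $-\nabla^2\psi\succeq nK^{-1}I$ on the unit ball about $b$, and that $K|s|/n<1$. Concavity then gives $|\Delta|\le K|s|/n<1$. Always $|\Delta|\le\|G\||s|$, so $\Delta=O_L(n^{-1/2})$.

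The first coordinate of $\nabla\psi(b^\circ)=0$ shows that $\nu^\circ$ has mass $n^{-1}(\sum_j\delta_j-e_1^\top G^{-1}b^\circ)=O_L(1)$. When $|\Delta|\le1$, we have $e^{\eta_j^\circ}=e^{\eta_j}\{1+O(|\Delta|)\}$. This proves (b).

Let $H^-=(H^\circ)^{-1}$ if $H^\circ\succeq I/n$, and let $H^-=0$ otherwise. This matrix is $\mathcal D$-measurable. By (b), the second case is negligible and $H^-=H^{-1}+O_L(n^{-1/2})$. Expand the second identity in (S3) to second order, multiply by $H^-$, and use (b) in the quadratic term:
$$-n\Delta=H^-s+\frac n2H^{-1}\int z(z^\top\Delta)^2d\nu+O_L(n^{-1/2}).\tag{S4}$$
Together with $E(s\mid\mathcal D)=0$, this proves (a). As $\operatorname{Var}(s\mid\omega,b)=nH$, part (a) gives
$$E(n\Delta\Delta^\top\mid\omega,b)=H^{-1}+O_L(n^{-1/2}).\tag{S5}$$
For (c), multiply (S4) by $A^\circ$ and take expectations. The first term has mean zero. In the second, replace $A^\circ$ by $A$ and apply (S5). ∎

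For a nonrandom function $f(x,z,t)$, define
$$\xi(f)=\sum_j\int f\,(dD_j-Y_je^{\eta_j^\circ}d\Lambda_0),\qquad \xi^0(f)=\sum_j\int f\,dM_j .$$
The next lemma contains the cancellation behind Theorem 1(b).

**Lemma 3.** *The following hold uniformly over $|f|\le1$.*

*(a) $\xi(f)=\sum_j\int\Pi f\,dM_j+O_L(1)$, and $E\{\xi^0(f)\mid\mathcal D\}=\xi(f)+O_L(1)$.*

*(b) $E\xi(f)=\frac12E\int(\Pi f)\,z^\top H^{-1}z\,d\nu+O(n^{-1/2})$.*

*(c) In a saturated design, $E\xi(f)=n^{-1}E(\rho[f]G^{-1}k)+O(n^{-3/2})$.*

*Proof.* The row vector $\rho^\circ=(\int fz^\top d\nu^\circ)H^-$ is $\mathcal D$-measurable and equals $\rho[f]+O_L(n^{-1/2})$. By (S3),
$$\xi(f)-\xi^0(f)=n\int f(e^{z^\top\Delta}-1)\,d\nu^\circ=-\rho^\circ s-\rho^\circ G^{-1}\Delta+\mathcal R,\tag{S6}$$
where $\mathcal R=n\int(f-\rho^\circ z)(e^{z^\top\Delta}-1)\,d\nu^\circ$. This remainder has polynomial order, because $n\int e^{z^\top\Delta}d\nu^\circ=\sum_jE_j$.

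Outside a negligible event, $f-\rho^\circ z$ is orthogonal to $z$ under $\nu^\circ$. Therefore
$$\mathcal R=\frac n2\int(\Pi f)(z^\top\Delta)^2d\nu+O_L(n^{-1/2})=O_L(1).$$
Parts (a) and (b) now follow from (S6), (S5), $E(\rho^\circ s\mid\mathcal D)=0$ and $E\xi^0(f)=0$.

In a saturated design, the $q$ values of $z$ are linearly independent by (C2). So $e^{z^\top\Delta}-1$ agrees with a linear function of $z$ on those values, and $\mathcal R=0$ outside a negligible event. Apply Lemma 2(c) to the term $-\rho^\circ G^{-1}\Delta$ in (S6) to obtain (c). ∎

## S2 Proofs for Consistency

Put $\Omega=\hat G^{-1}$. All estimates in this section are uniform over $\hat G\in\mathcal K$, so they apply to a random $\hat G$. Let $d=2$ for a saturated design and $d=1$ otherwise, and set
$$\varepsilon=N^{-1/2}+n^{-d}+n^{-1}\|\hat G-G\|\lesssim n^{-1/2}.$$
We work on events whose probability tends to one. In particular, $\max_i|\Delta_i|\le1$ and $m^{-1}\sum_iV_i^\top V_i\gtrsim I$. For each of the finitely many versions of $K_i$ that appear, $m^{-1}\sum_iK_i\lesssim1$ and $\max_iK_i\le n^{1/10}$.

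### S2.1 Removing the Flat Directions

Define
$$\Gamma(a)=\Big(\sum_iV_i^\top\Omega V_i\Big)^{-1}\sum_iV_i^\top\Omega a_i,\qquad (Ra)_i=a_i-V_i\Gamma(a),$$
so that $|\Gamma(a)|\lesssim m^{-1}\sum_i|a_i|$. For $\vartheta=(\beta,a)$, let
$$F(\vartheta)=\ell(\vartheta)-\tfrac12\sum_i(Ra)_i^\top\Omega(Ra)_i .$$
This concave function is unchanged by a *shift*, that is, by adding the same multiple of $e_1$ to every $a_i$.

With $a_i=W_i\gamma+b_i$ and $y=(0,\gamma^\top)^\top-\Gamma(a)$, we have
$$Q=F(\beta,a)-\tfrac12y^\top\Big(\sum_iV_i^\top\Omega V_i\Big)y .$$
The map from $(\gamma,b)$ to the pair ($a$ modulo shifts, $y$) is a linear bijection. Hence maximizing $Q$ is equivalent to maximizing $F$ modulo shifts, and the two inverse Hessians have the same $\beta$-block.

Write $\eta_{ij}(\vartheta)=x_{ij}^\top\beta+z_{ij}^\top a_i$, and let $\bar D$ and $\bar M$ be the averages of the $D_{ij}$ and $M_{ij}$. Define
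$$S_\vartheta=N^{-1}\sum_{i,j}Y_{ij}e^{\eta_{ij}(\vartheta)},\qquad d\Lambda_\vartheta=d\bar D/S_\vartheta .$$
If $\hat\vartheta=(\hat\beta,\hat a)$ maximizes $F$, then
$$\Gamma(\hat a)=(\hat\alpha,\hat\gamma^\top)^\top,\qquad \hat b=R\hat a,\qquad \hat\Lambda=e^{\hat\alpha}\Lambda_{\hat\vartheta},\tag{S7}$$
where the first equation defines $\hat\alpha$.

Let $\vartheta_0$ be the true point. Let $\vartheta^\circ=(\beta_0,a^\circ)$, where $a_i^\circ=W_i\gamma_0+b_i^\circ$. We abbreviate $S_0=S_{\vartheta_0}$, $S^\circ=S_{\vartheta^\circ}$ and $\Lambda^\circ=\Lambda_{\vartheta^\circ}$.

For a direction $v=(v_0,v_1,\dots,v_m)$, put $v_{ij}=x_{ij}^\top v_0+z_{ij}^\top v_i$. Let $\bar v(t)$ be the mean of the $v_{ij}$ with weights $Y_{ij}(t)e^{\eta_{ij}(\vartheta)}$. Set
$$\langle f\rangle_\vartheta=N^{-1}\sum_{i,j}\int f_{ij}Y_{ij}e^{\eta_{ij}(\vartheta)}d\Lambda_\vartheta .$$
Direct differentiation gives
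$$\nabla\ell(\vartheta)v=\sum_{i,j}v_{ij}\delta_{ij}-N\langle v\rangle_\vartheta,\qquad -\nabla^2\ell(\vartheta)[v,u]=N\langle(v-\bar v)u\rangle_\vartheta .$$
Put $J_\vartheta(v)=\langle(v-\bar v)^2\rangle_\vartheta$. Call $v$ *centred* if $\int\bar v\,d\Lambda_\vartheta=0$. Every direction has exactly one centred shift.

A linear form $r(u)=r_0^\top u_0+m^{-1}\sum_ir_i^\top u_i$ has *size* $A$ if it vanishes on shifts, $|r_0|\le A$, and $|r_i|\le AK_i$ for all $i$.

### S2.2 An Approximate Solution

**Lemma 4.**

*(a) Both $\int|S_0-S^\circ|\,d\Lambda_0$ and $\|\Lambda^\circ-\Lambda_0\|_\infty$ are $O_p(N^{-1/2}+n^{-d})$.*

*(b) $\Gamma(b)=O_p(m^{-1/2})$ and*
$$\Gamma(b^\circ)=\Gamma(b)+n^{-1}g_\Omega+O_p(N^{-1/2})+o_p(n^{-1}),$$
*where $g_\Omega$ is $g$ with the matrix $\Omega$ in place of $G^{-1}$.*

*(c) The form $N^{-1}\nabla F(\vartheta^\circ)$ has size $O_p(\varepsilon)$.*

*Proof.* (a) Let
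$$w_i(t)=1(|\Delta_i|\le1)\,n^{-1}\sum_jY_{ij}(t)(e^{\eta_{ij}}-e^{\eta_{ij}^\circ}).$$
These processes are i.i.d., and $\|w_i\|_\infty\le K_i|\Delta_i|=O_L(n^{-1/2})$. Take $f(t)=\operatorname{sign}Ew_1(t)$. By Lemma 3,
$$\int|Ew_1|\,d\Lambda_0=n^{-1}E\big[1(|\Delta_1|\le1)\{\xi_1(f)-\xi_1^0(f)\}\big]=O(n^{-d}).$$
The standard deviation of $m^{-1}\sum_iw_i(t)$ is $O(N^{-1/2})$, uniformly in $t$. This proves the first bound.

Next,
$$d\Lambda^\circ-d\Lambda_0=\{d\bar M+(S_0-S^\circ)\,d\Lambda_0\}/S^\circ .\tag{S8}$$
The function $1/S^\circ$ is monotone. It is bounded, since $S^\circ(\tau)\to E\{Y(\tau)e^\eta\}>0$ in probability. Doob's inequality gives $\|\bar M\|_\infty=O_p(N^{-1/2})$. Integration by parts in (S8) proves the second bound.

(b) The average of $V_i\otimes b_i$ is $O_p(m^{-1/2})$. By Lemma 2, the average of $V_i\otimes(b_i^\circ-b_i)$ has mean $n^{-1}E(V_i\otimes k_i)+O(n^{-3/2})$ and standard deviation $O(N^{-1/2})$. Substitute these into the definition of $\Gamma$.

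(c) We have $Ra^\circ=Rb^\circ$. Also, $\nabla\psi(b_i^\circ)=0$ says that $\xi_i(z)=G^{-1}b_i^\circ$. The components of the gradient are therefore
$$r_0=N^{-1}\sum_i\xi_i(x)-N^{-1}\sum_{i,j}x_{ij}e^{\eta_{ij}^\circ}(\Lambda^\circ-\Lambda_0)(T_{ij}),$$
$$r_i=n^{-1}\{(G^{-1}-\Omega)b_i^\circ+\Omega V_i\Gamma(b^\circ)\}-n^{-1}\sum_jz_{ij}e^{\eta_{ij}^\circ}(\Lambda^\circ-\Lambda_0)(T_{ij}).$$
By Lemma 3, the first term of $r_0$ has mean $O(n^{-d})$ and standard deviation $O(N^{-1/2})$. Parts (a) and (b) bound the other terms. ∎

### S2.3 Stability and Existence

Let $\mathcal U=\{\vartheta:\max_{i,j}|\eta_{ij}(\vartheta)-\eta_{ij}^\circ|\le1\}$.

**Lemma 5.** *With probability tending to one, the following hold for all $\vartheta\in\mathcal U$.*

*(a) For centred $v$,*
$$|v_0|^2+\int\bar v^2d\Lambda_\vartheta+m^{-1}\sum_iK_i^{-1}|v_i|^2\lesssim J_\vartheta(v).$$

*(b) If $r$ has size $A$, then $-N^{-1}\nabla^2F(\vartheta)[v,\cdot]=r$ has a unique centred solution. It satisfies $|v_0|+\|\bar v\|_\infty\lesssim A$ and $|v_i|\le AK_i$.*

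*Proof.* On $\mathcal U$, both $e^{\eta_{ij}(\vartheta)-\eta_{ij}^\circ}$ and $d\Lambda_\vartheta/d\Lambda^\circ$ lie in $[e^{-1},e]$. Lemmas 1, 2(b) and 4(a) then show that $\Lambda_\vartheta(\tau)$ is bounded above and below, and that, simultaneously for all $i$,
$$H_i(\vartheta):=n^{-1}\sum_jz_{ij}z_{ij}^\top e^{\eta_{ij}(\vartheta)}\Lambda_\vartheta(T_{ij})\succeq K_i^{-1}I .$$

(a) A positive fraction of the clusters have $|b_i|\le1$. By (C2) and a union bound, each of them satisfies
$$n^{-1}\sum_j1(T_{ij}=\tau)(x_{ij}^\top,z_{ij}^\top)^\top(x_{ij}^\top,z_{ij}^\top)\gtrsim I .$$
In $J_\vartheta(v)$, keep only these clusters and their subjects with $T_{ij}=\tau$. As in (S2), the cross term vanishes because $v$ is centred. Hence $|v_0|^2+\int\bar v^2d\Lambda_\vartheta\lesssim J_\vartheta(v)$.

For each $i$, write $z_{ij}^\top v_i=(v_{ij}-\bar v)+(\bar v-x_{ij}^\top v_0)$. This gives
$$v_i^\top H_i(\vartheta)v_i\le\frac2n\sum_j\int(v_{ij}-\bar v)^2Y_{ij}e^{\eta_{ij}(\vartheta)}d\Lambda_\vartheta+K_iJ_\vartheta(v).$$
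Averaging over $i$ proves (a).

(b) Existence and uniqueness follow from (a). The penalty is convex, so (a) and the Cauchy–Schwarz inequality give
$$J_\vartheta(v)\le r(v)\lesssim AJ_\vartheta(v)^{1/2}.$$
Thus $|v_0|$, $(\int\bar v^2d\Lambda_\vartheta)^{1/2}$ and $m^{-1}\sum_i|v_i|$ are all $\lesssim A$. The $i$th block of the equation is
$$\{H_i(\vartheta)+n^{-1}\Omega\}v_i=r_i+n^{-1}\Omega V_i\Gamma(v)-n^{-1}\sum_j\int z_{ij}(x_{ij}^\top v_0-\bar v)Y_{ij}e^{\eta_{ij}(\vartheta)}d\Lambda_\vartheta .$$
Its right side is at most $AK_i$ in norm, so $|v_i|\le AK_i$. Finally, $\|\bar v\|_\infty\le S_\vartheta(\tau)^{-1}m^{-1}\sum_iAK_i\lesssim A$. ∎

**Lemma 6.** *With probability tending to one, $F$ has a maximizer $\hat\vartheta\in\mathcal U$ that is unique modulo shifts. For a common factor $\zeta=O_p(1)$,*
$$|\hat\beta-\beta_0|\le\zeta\varepsilon,\qquad |\hat a_i-a_i^\circ|\le\zeta\varepsilon K_i,\qquad |\hat b_i-b_i^\circ+V_i\Gamma(b^\circ)|\le\zeta\varepsilon K_i .\tag{S9}$$
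*Also, $\int|S_0-S_{\hat\vartheta}|\,d\Lambda_0$ and $\|\Lambda_{\hat\vartheta}-\Lambda_0\|_\infty$ are $O_p(\varepsilon)$.*

*Proof.* Let $v(\vartheta)$ be the solution in Lemma 5(b) for $r=N^{-1}\nabla F(\vartheta^\circ)$. It depends smoothly on $\vartheta$. Solve $d\vartheta_t/dt=v(\vartheta_t)$ starting from $\vartheta^\circ$.

While the path lies in $\mathcal U$, Lemmas 4(c) and 5(b) bound its velocity by $\zeta\varepsilon$ in the $\beta$-block and by $\zeta\varepsilon K_i$ in block $i$. As $\varepsilon\max_iK_i\to0$, the path stays bounded and in the interior of $\mathcal U$ up to time one.

Along the path, $\nabla F(\vartheta_t)=(1-t)\nabla F(\vartheta^\circ)$. So $\hat\vartheta=\vartheta_1$ is stationary. Concavity and Lemma 5(a) make it the unique maximizer modulo shifts. The velocity bounds and (S7) give (S9).

It follows that $\|S_{\hat\vartheta}-S^\circ\|_\infty=O_p(\varepsilon)$. The last claims follow from Lemma 4(a), and from (S8) with $\hat\vartheta$ in place of $\vartheta^\circ$. ∎

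## S3 Proofs of Distributional Results

### S3.1 Proof of Theorem 1

Existence and uniqueness follow from Lemma 6. The variables $n^{-1/2}\sum_j\int\tilde x_{ij}dM_{ij}$ are i.i.d. and $O_L(1)$, with mean zero and covariance $\mathcal I$. Lyapunov's theorem gives the limit of $Z_N$.

Write $\hat\eta_{ij}=\eta_{ij}(\hat\vartheta)$ and $\hat S=S_{\hat\vartheta}$ in this proof. We first record two estimates.

First, (S1) gives $\int\tilde xz^\top d\nu_i=0$ and $E\int\tilde xx^\top d\nu_i=\mathcal I$. By Lemma 2(b) and the law of large numbers, uniformly over $|v_0|\lesssim1$ and $|v_i|\le K_i$,
$$N^{-1}\sum_{i,j}\int\tilde x_{ij}v_{ij}Y_{ij}e^{\eta_{ij}^\circ}d\Lambda_0=\mathcal Iv_0+o_p(1).\tag{S10}$$

Second, let $X_\vartheta(t)$ be the mean of the $\tilde x_{ij}(t)$ with weights $Y_{ij}(t)e^{\eta_{ij}(\vartheta)}$. Write $X_0$ and $\hat X$ for its values at $\vartheta_0$ and $\hat\vartheta$. Then
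$$\|X_0\|_\infty=o_p(1),\qquad \|\hat X-X_0\|_{BV}=O_p(n^{-1/2}),\tag{S11}$$
where $\|\cdot\|_{BV}$ is the supremum norm plus the total variation.

To see this, note that $X_0+h$ is a ratio of two averages of i.i.d. processes, each a difference of monotone processes. The uniform law of large numbers and (S1) give the first claim. In $\hat X-X_0$ the function $h$ cancels. The numerator and the denominator each change in $BV$ norm by at most $m^{-1}\sum_iK_i(|\Delta_i|+\zeta\varepsilon)=O_p(n^{-1/2})$, and the denominators are bounded below. This gives the second claim.

*Parts (a) and (b).* Combine the equations $\nabla F(\hat\vartheta)=0$ with $d\bar D=\hat S\,d\Lambda_{\hat\vartheta}$ to get
$$\sum_{i,j}\int\tilde x_{ij}(dD_{ij}-Y_{ij}e^{\hat\eta_{ij}}d\Lambda_{\hat\vartheta})=-\sum_i\rho_i\Omega\hat b_i .$$
Put $\xi_i=\xi_i(x-h)$. Since $\xi_i(z)=G^{-1}b_i^\circ$,
$$\sum_j\int\tilde x_{ij}(dD_{ij}-Y_{ij}e^{\eta_{ij}^\circ}d\Lambda_0)=\xi_i-\rho_iG^{-1}b_i^\circ .$$
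Subtracting and dividing by $N$, we obtain
$$L_1+L_2=N^{-1}\sum_i\xi_i+N^{-1}\sum_i\rho_i(\Omega\hat b_i-G^{-1}b_i^\circ),\tag{S12}$$
where
$$L_1=N^{-1}\sum_{i,j}\int\tilde x_{ij}Y_{ij}(e^{\hat\eta_{ij}}-e^{\eta_{ij}^\circ})\,d\Lambda_0,\qquad L_2=\int\hat X\,d\bar M+\int\hat X(S_0-\hat S)\,d\Lambda_0 .$$

By (S9), linearizing the exponential in $L_1$ costs $O_p(\varepsilon^2)$. Hence (S10) gives $L_1=\mathcal I(\hat\beta-\beta_0)+o_p(\varepsilon)$.

The second term of $L_2$ is $o_p(\varepsilon)$, by (S11) and Lemma 6. For the first term, $X_0$ is predictable, and $\int X_0\,d\bar M$ has predictable variation $N^{-1}\int X_0X_0^\top S_0\,d\Lambda_0=o_p(N^{-1})$. So it is $o_p(N^{-1/2})$ by Lenglart's inequality. Integration by parts gives
$$\Big|\int(\hat X-X_0)\,d\bar M\Big|\lesssim\|\hat X-X_0\|_{BV}\|\bar M\|_\infty=o_p(N^{-1/2}).$$
Thus $L_2=o_p(\varepsilon)$.

We turn to the right side of (S12). Lemma 3(a) and independence across clusters give
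$$N^{-1}\sum_i\xi_i=N^{-1/2}Z_N+n^{-1}E\xi_1+O_p(m^{-1/2}n^{-1}).$$
By (S9), the last sum in (S12) equals
$$N^{-1}\sum_i\rho_i(\Omega-G^{-1})b_i^\circ-N^{-1}\sum_i\rho_i\Omega V_i\,\Gamma(b^\circ)+O_p(\varepsilon/n).$$
Apply the law of large numbers to the entries of $\rho_i\otimes b_i^\circ$ and $\rho_i\otimes V_i$, and use Lemma 4(b). We may replace $\Omega$ by $G^{-1}$ in the term of order $n^{-2}$, at a cost $O(n^{-2}\|\hat G-G\|)=o(\varepsilon)$. The result is
$$\mathcal I(\hat\beta-\beta_0)=\frac{Z_N}{N^{1/2}}+\frac{E\xi_1+B_0(\hat G)}{n}-\frac{E(\rho_iG^{-1}V_i)\,g}{n^2}+o_p(\varepsilon).$$
Lemma 3(b) now gives (a), and Lemma 3(c) gives the expansion in (b). In a saturated design, $z^\top H_i^{-1}z$ is linear on the values of $z$, so $B_1=0$ by (S1).

In the unpenalized model, $R$ and $\Gamma$ drop out of $F$. The same argument proves (a), with $\Omega=0$ and $\varepsilon=N^{-1/2}+n^{-1}$.

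*Part (c).* Take a unit vector $r_0$ and set $r_i=0$ for $i\ge1$. Let $v$ solve the equation in Lemma 5(b) at $\hat\vartheta$. Then $v_0$ equals $N$ times the $\beta$-block of the inverse Hessian, applied to $r_0$.

Test the equation against the directions with $u_i=-\rho_i^\top u_0$. Since $\langle(v-\bar v)h\rangle_{\hat\vartheta}=0$, this gives
$$r_0=\langle\tilde x(v-\bar v)\rangle_{\hat\vartheta}+O_p(n^{-1}).$$
Here $\langle\tilde x\bar v\rangle_{\hat\vartheta}=\int\hat X\bar v\,d\bar D=o_p(1)$. In $\langle\tilde xv\rangle_{\hat\vartheta}$, we may replace $\Lambda_{\hat\vartheta}$ by $\Lambda_0$ and $\hat\eta_{ij}$ by $\eta_{ij}^\circ$ at a cost $O_p(\varepsilon)$. This uses Lemma 6, integration by parts, and $\|\tilde x_{ij}Y_{ij}\|_{BV}\le K_i$. By (S10), $r_0=\mathcal Iv_0+o_p(1)$, which proves (c). ∎

### S3.2 Proof of Theorem 3

Put $f=u^\top(x-h)$. If $b_i$ were observed, the log likelihood ratio of cluster $i$ would be
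$$l_i=\sum_j\int\big\{N^{-1/2}f\,dD_{ij}-(e^{N^{-1/2}f}-1)Y_{ij}e^{\eta_{ij}}d\Lambda_0\big\}=N^{-1/2}\xi_i^0(f)+O_L(m^{-1}).$$
In particular, $l_i=O_L(m^{-1/2})$. Given $(\omega_i,b_i)$, its $n$ summands are i.i.d., are $\lesssim N^{-1/2}(1+E_{ij})$ in absolute value, and have mean $O(N^{-1})$. So $Ee^{kl_i}\le\{1+O(N^{-1})\}^n=O(1)$ for each $k$. Therefore
$$e^{l_i}-1=N^{-1/2}\xi_i^0(f)+O_L(m^{-1}).$$

The likelihood ratio of the observed cluster is $1+y_i=E(e^{l_i}\mid\mathcal D_i)$. By Lemma 3(a),
$$y_i=N^{-1/2}\sum_j\int u^\top\tilde x_{ij}\,dM_{ij}+O_L(N^{-1/2}+m^{-1}).$$
The remainders are independent and have mean zero, because the other two terms have mean zero. Hence
$$\sum_iy_i=u^\top Z_N+o_p(1),\qquad \sum_iy_i^2=u^\top\mathcal Iu+o_p(1),\qquad \sum_i|y_i|^3=o_p(1).$$
Expanding $\sum_i\log(1+y_i)$ proves the theorem.

The calculation treats $\omega_i$ as observed. If part of it is not observed, the efficiency bound still holds, since an estimator may ignore that part. ∎

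### S3.3 Proofs of Theorems 4 and 5

The central limit theorem applies directly to $U_m$. Since $\hat G\to G$, we have $\Gamma(b)=m^{-1/2}U_m+o_p(m^{-1/2})$ and $g_\Omega\to g$ in probability.

By (S7) and Lemma 6,
$$\hat\xi=\Gamma(b^\circ)+O_p(\varepsilon),\qquad \|e^{-\hat\alpha}\hat\Lambda-\Lambda_0\|_\infty=O_p(\varepsilon).$$
Always $\varepsilon\lesssim N^{-1/2}+n^{-1}$. In a saturated design, $\varepsilon=o_p(m^{-1/2}+n^{-1})$. Lemma 4(b) now gives Theorem 4.

For Theorem 5, Lemma 2(a) and (S9) give
$$\hat b_1-b_1=(nH_1)^{-1}\sum_j\int z_{1j}\,dM_{1j}-m^{-1/2}V_1U_m+o_p(n^{-1/2}+m^{-1/2}).$$
Removing cluster 1 from $U_m$ changes it by $o_p(1)$. Given $(\omega_1,b_1)$, the two leading terms are then independent, and each satisfies a central limit theorem. Dominated convergence gives the mixture limit, jointly with $(\omega_1,b_1)$.

Lemmas 2(b) and 6 give $\hat H_1=H_1(\hat\vartheta)\to H_1$ in probability, and clearly $\hat\Sigma\to\Sigma$. The studentized limit follows along each subsequence on which $m/(m+n)$ converges, and hence along the whole sequence. ∎

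## S4 Proof of Theorem 2

Put $\epsilon_0=m^{-1/2}+n^{-1}$. Every bound below is uniform over working matrices $A=\Omega^{-1}\in\mathcal K$.

*The sample second moment.* By Lemma 2(a),
$$E(b_i^\circ b_i^{\circ\top})=G-E(b_i^\circ\Delta_i^\top+\Delta_ib_i^{\circ\top}+\Delta_i\Delta_i^\top)=G+O(n^{-1}).$$
By (S9) and Lemma 4(b), $|\hat b_i-b_i^\circ|\le K_i\,O_p(\epsilon_0)$. Therefore
$$m^{-1}\sum_i\hat b_i\hat b_i^\top=G+O_p(\epsilon_0).\tag{S13}$$

*The trace of $\mathcal C$.* Hold the data fixed. Draw an auxiliary vector $u=(u_1,\dots,u_m)\sim\mathcal N(0,\mathcal C)$, and write $E_*$ for its expectation. Let $v$ be the centred shift, at $\hat\vartheta$, of the direction $(0,u)$. Then $NJ_{\hat\vartheta}(v)\le u^\top\mathcal C^{-1}u$.

Lemma 5(a) gives $|v_i|^2\le n^{-1}K_i\,u^\top\mathcal C^{-1}u$ for every value of $u$. A linear functional whose square is at most $c\,u^\top\mathcal C^{-1}u$ has variance at most $c$. Also, $E_*(u^\top\mathcal C^{-1}u)=mq$. Hence
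$$E_*|v_i|^2\le K_i/n,\qquad E_*\int\bar v^2d\Lambda_{\hat\vartheta}\lesssim 1/n .\tag{S14}$$
The difference $u-(v_1,\dots,v_m)$ lies in a fixed line, and $\|\mathcal C\|\lesssim1$. Splitting $u$ along this line and its orthogonal complement gives
$$\operatorname{tr}\mathcal C\lesssim1+m/n .\tag{S15}$$

By (S13) and (S15), $\Phi(A)=G+O_p(\epsilon_0)$. So, with probability tending to one, the continuous map $\Phi$ sends $\mathcal K$ into itself. Brouwer's theorem gives a fixed point, and every fixed point satisfies (1).

*The Laplace criterion.* Differentiate in $\Omega$ along a symmetric matrix $\dot\Omega$ with $\|\dot\Omega\|\le1$. By the implicit function theorem, $\hat\vartheta$ is differentiable modulo shifts. Its centred derivative $\dot\vartheta$ solves the equation in Lemma 5(b) with
$$r_0=0,\qquad r_i=-n^{-1}(R^\top y)_i,\qquad y_i=\dot\Omega\hat b_i .$$
Since $|\hat b_i|\le K_i$, this form has size $O(1/n)$. Thus $|\dot\vartheta_{ij}-\bar{\dot\vartheta}|\le K_i/n$.

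The derivative of a weighted variance under exponential tilting is a third central moment. So, for fixed $u$, the derivative of $-\nabla^2\ell[(0,u),(0,u)]$ is
$$N\big\langle(\dot\vartheta-\bar{\dot\vartheta})(v-\bar v)^2\big\rangle_{\hat\vartheta}.$$
In absolute value, this is at most $\sum_iK_i(|v_i|^2+\int\bar v^2d\Lambda_{\hat\vartheta})$. By (S14), its $E_*$-expectation is $O(m/n)$.

The derivative of $\log\det\mathcal C^{-1}$ is this expectation plus $\sum_i\operatorname{tr}(\mathcal C_i\dot\Omega)$. By (S15), it is $O(1+m/n)$. The envelope theorem for $\max Q$ and (S13) now give
$$\frac2m\dot{\mathcal L}=\operatorname{tr}\{(A-G)\dot\Omega\}+O_p(\epsilon_0).$$

The set $\mathcal K$ is convex and closed under inversion. So, at a maximizer $\hat G$, the derivative in the direction $G^{-1}-\hat G^{-1}$ is nonpositive. It follows that
$$\|\hat G-G\|^2\lesssim\operatorname{tr}\{(\hat G-G)G^{-1}(\hat G-G)\hat G^{-1}\}\le O_p(\epsilon_0)\,\|\hat G-G\| ,$$
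which proves (1). ∎

## S5 Proof of Proposition 1

The measure $\nu/\lambda$ has density $p_\lambda=e^\eta\exp(-\lambda te^\eta)$ with respect to the product of the law of $(x,z)$ and Lebesgue measure on $[0,1]$. This also defines it at $\lambda=0$. Write $\Pi_\lambda$ and $\rho_\lambda[\cdot]$ for the corresponding operators.

For $0\le\lambda\le1$, we have $p_\lambda\le K$ and $H/\lambda\succeq K^{-1}I$. The proof of (S2) applies to $\nu/\lambda$, uniformly in $\lambda$, with the norm of $L^2[0,1]$.

Suppose that $|f_\lambda|\le K$ and $f_\lambda\to f_0$ pointwise as $\lambda\to0$. Let $h_\lambda$ minimize $E\int\{\Pi_\lambda(f_\lambda-h)\}^2d\nu$ subject to $\int_0^1h\,dt=0$. The normal equation, tested against $h_\lambda$, and (S2) give
$$\|h_\lambda\|_2\lesssim\big\|t\mapsto E(p_\lambda\Pi_\lambda f_\lambda)\big\|_2 .$$
Dominated convergence therefore yields the implication
$$E(p_0\Pi_0f_0)\equiv0\quad\Longrightarrow\quad\|h_\lambda\|_2\to0\ \text{ and }\ \rho_\lambda[f_\lambda-h_\lambda]\to\rho_0[f_0],\tag{S16}$$
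where the last convergence is dominated by $K$.

*(a)* Under $\nu$, the mean of $x$ given $(b,t)$ is $\chi(\lambda te^b)$, where
$$\chi(y)=\frac{E\{xe^{\beta_0x}\exp(-ye^{\beta_0x})\}}{E\{e^{\beta_0x}\exp(-ye^{\beta_0x})\}}.$$
So $x$ and $\chi(\lambda te^b)$ have the same projection $(\rho,h)$. The second derivative of $\chi$ is bounded. Also, $c=-\chi'(0)$ is positive, being the covariance of $x$ and $e^{\beta_0x}$ under a tilted law.

Put $\mu=Ee^{2b}/Ee^b$ and
$$f_\lambda=\lambda^{-1}\{\chi(\lambda te^b)-\chi(0)\}+\tfrac12ce^b+c\mu(t-\tfrac12).$$
Then $f_\lambda\to f_0=-c(t-\frac12)(e^b-\mu)$. This limit satisfies $\rho_0[f_0]=0$ and $E(p_0f_0)\equiv0$. By (S16),
$$\lambda^{-1}\{\rho-\chi(0)\}\to-\tfrac12ce^b .$$
Moreover, $\lambda k=\lambda/(2H)\to e^{-b}/(2Ee^{\beta_0x})$. Both limits are dominated by $K$. Since $\operatorname{Cov}(e^b,e^{-b})=1-e^G$,
$$B_2=\frac{\operatorname{Cov}(\rho,k)}{G}\to\frac{c(e^G-1)}{4G\,Ee^{\beta_0x}}>0,\qquad \lambda^{-1}E(\rho b)\to-\tfrac12cGe^{G/2}<0 .$$

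*(b)* The function $\Pi_0x$ does not depend on $t$, and it has mean zero in each cluster under the density $p_0$. So (S16) applies with $f_\lambda=x$.

Now $z^\top H^{-1}z$ equals $(H^{-1})_{22}\,x$ plus a linear function of $z$. By (S1),
$$B_1=\tfrac12E\Big\{(H^{-1})_{22}\int\tilde xx\,d\nu\Big\}.$$
As $\lambda\to0$, this converges to $\frac12E\{(H^{-1})_{22}\int(\Pi_0x)^2d\nu\}$, evaluated with $\nu$ replaced by the measure with density $p_0$. The limit is positive, because $w^2$ is not a linear function of $(1,w)$ on three points.

*(c)* Here $V_i=(1,W_i)$, so the second component of $g$ is
$$E(k_i\mid W_i=1)-E(k_i\mid W_i=0),\qquad k_i=1/(2H_i).$$
The failure probability $H_i$ is strictly increasing in $W_i\gamma_0+b_i$. Hence this difference is nonzero when $\gamma_0\ne0$. ∎
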